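\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\veps}{\varepsilon}

\title{Sharp Sobolev thresholds for the HV geometry of signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the horizontal--vertical (HV) distance on $L^2(0,1)$ when the velocity is measured in $H^s$, and we determine for every $s\ge0$ which of its basic properties hold. The distance is nondegenerate if and only if $s\ge1$. All pairs of bounded signals are joined by minimizing paths if and only if $s>1$, and all pairs of square-integrable signals if and only if $s\ge3/2$. The metric is complete, and induces the $L^2$ topology, if and only if $s>3/2$. For $1<s<3/2$ we construct two signals such that no third signal lies metrically between them.
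\end{abstract}

\maketitle

\section{Introduction}

The metamorphosis metrics of Miller and Younes \cite{MY} and of Trouv\'e and Younes \cite{TY} compare two functions by the least cost of turning one into the other through transport and a change of amplitude. Han, Slep\v cev and Yang \cite{HSY} developed this idea for one-dimensional signals under the name HV geometry. A path from $f_0$ to $f_1$ is a solution of
\begin{equation}\label{eq:path}
\partial_tf+v\,\partial_xf=z\ \text{ on }(0,1)^2,\qquad v(0,\cdot)=v(1,\cdot)=0,\qquad f(\cdot,0)=f_0,\quad f(\cdot,1)=f_1 .
\end{equation}
We assign to it the action
\begin{equation}\label{eq:action}
A(f,v,z)=\frac12\int_0^1\!\!\int_0^1\kappa v^2+\lambda v_x^2+\veps\big|(-\Delta)^{s/2}v\big|^2+z^2\dd x\dd t,
\end{equation}
where $\Delta$ is the Dirichlet Laplacian, $\kappa,\veps>0$ and $\lambda\ge0$. If $s<1$ we take $\lambda=0$, so that $s$ is always the order of the penalty. The distance $d_s(f_0,f_1)$ is the infimum of $\sqrt A$.

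The metric of \cite{HSY} is $d_2$. For it they prove that minimizers exist, that the space is complete, and that its topology is the $L^2$ topology \cite[Theorem 2.6, Proposition 2.14, Theorem 2.16]{HSY}. They also show that minimizers can fail to exist when $s=1$. Here we find the exact range of $s$ for each of these properties. The result, Theorem \ref{th:main}, is summarized in the following table.

\begin{center}
\begin{tabular}{l|ccccc}
&$s<1$&$s=1$&$1<s<\frac32$&$s=\frac32$&$s>\frac32$\\ \hline
$d_s$ is a metric&no&yes&yes&yes&yes\\
minimizers for all $L^\infty$ signals&no&no&yes&yes&yes\\
minimizers for all $L^2$ signals&no&no&no&yes&yes\\
complete, with the $L^2$ topology&no&no&no&no&yes
\end{tabular}
\end{center}

Most of the work concerns the third row. For $s\le3/2$ the velocity need not be Lipschitz, and a bound on the action gives no bound on $\|f(\cdot,t)\|_{L^2}$. The question is whether minimality restores such a bound. At $s=3/2$ it does, because along a minimizer $v_x$ is nondecreasing on trajectories, up to a controlled error. For $1<s<3/2$ it does not. We exhibit a pair of step functions whose optimal interpolation stretches a neighborhood of one point at intermediate times and then contracts it again. Nesting copies of this pair at widely separated scales produces a pair of $L^2$ signals whose optimal interpolation would have to leave $L^2$.

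\subsection{Literature review}
The existence theory for metamorphosis in \cite{TY,BER,CCT,HSY} assumes a velocity space that embeds in $C^1$. Our positive results for $s>3/2$ use the same mechanism and are included to complete the classification. The periodic rescaling used for $s\le1$ comes from \cite[Section 2.1]{HSY}, where a key idea is credited to Jianming Wang. Below the Lipschitz threshold we rely on the renormalization technique of DiPerna and Lions \cite{DL}. It has been applied to image registration without a source term in \cite{JU,HC}.

Related thresholds are known for right-invariant $H^s$ metrics on diffeomorphism groups. On the circle the distance vanishes exactly for $s\le1/2$ \cite{BBHM}, and the diameter is finite for $s<3/2$ \cite{BM}. Completeness and minimizing geodesics above the $C^1$ threshold are established in \cite{BV}, and the completion for the $H^1$ metric on an interval is described in \cite{DNTV}. Smooth solutions of the geodesic equation on the circle are global at $s=3/2$, by work of Preston and Washabaugh \cite{PW} and of Bauer, Kolev and Preston \cite{BKP}. For the homogeneous metric on the line they can break down when $1\le s<3/2$ \cite{BHPV}.

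The idea of bounding the material derivative of $v_x$ by the $H^{3/2}$ energy is due to \cite{PW,BKP}. The estimate in \cite{BKP} contains a further term $\|v\|_{H^{3/2}}\|v_x\|_{L^\infty}$, which is not finite for our velocities. Lemma \ref{lem:Q} gives an estimate without it.

\subsection{Outline}
In Section \ref{sec:geometry} we state the results and prove all of them apart from the two that require a finer study of minimizers. Section \ref{sec:properties} derives the Euler--Lagrange equation, the $L^2$ bound at $s=3/2$, and a local regularity property. Section \ref{sec:loss} contains the construction for $1<s<3/2$.

\section{The HV geometry of order $s$}\label{sec:geometry}

We extend velocities oddly, and signals and sources evenly, to $\T=\R/2\mathbb Z$. Let $V$ be the space of odd functions $v=\sum_{k\in\pi\mathbb Z}\hat v_ke^{ikx}$ with
\[
\|v\|_V^2=\sum_ka(k)|\hat v_k|^2<\infty,\qquad a(k)=\kappa+\lambda k^2+\veps|k|^{2s},
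\]
and let $L$ be the Fourier multiplier with symbol $a$. An unlabeled norm is that of $L^2(0,1)$, and $f(t)$ stands for $f(\cdot,t)$. Constants may depend on $s,\kappa,\lambda,\veps$.

As in \cite{HSY}, the admissible set $\A(f_0,f_1)$ consists of the triples with $f,z\in L^2((0,1)^2)$ and $v\in L^2(0,1;V\cap H^1_0)$ such that
\begin{equation}\label{eq:weak}
\int_0^1f_1\phi(1)-f_0\phi(0)\dd x=\int_0^1\!\!\int_0^1f\phi_t+f(v\phi)_x+z\phi\dd x\dd t\qquad\text{for all }\phi\in C^\infty([0,1]^2).
\end{equation}
This is equivalent to the same identity for the extensions on $\T$, and it implies $f\in C([0,1];H^{-1}(\T))$. The action is $A=\frac12\int_0^1\|v\|_V^2+\|z\|^2\dd t$, and $d_s^2(f_0,f_1)=\inf_{\A(f_0,f_1)}A$.

Running two paths on $[0,t]$ and $[t,1]$ gives the action $A_1/t+A_2/(1-t)$, so $d_s$ satisfies the triangle inequality. Linear interpolation gives $d_s(f_0,f_1)\le\|f_0-f_1\|$.

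\begin{theorem}\label{th:main}
Let $s\ge0$.
\begin{enumerate}
\item[(i)] If $s<1$, then $d_s\equiv0$. If $s\ge1$, then $d_s$ is a metric on $L^2(0,1)$, and convergence in $d_s$ implies convergence in measure.
\item[(ii)] The action has a minimizer in $\A(f_0,f_1)$ for all $f_0,f_1\in L^\infty(0,1)$ if and only if $s>1$.
\item[(iii)] The action has a minimizer in $\A(f_0,f_1)$ for all $f_0,f_1\in L^2(0,1)$ if and only if $s\ge3/2$. In that case there is a minimizer with
\begin{equation}\label{eq:L2}
\sup_t\|f(t)\|^2\le e^{C(1+A)}\big(\|f_0\|^2+\|f_1\|^2+A\big).
\end{equation}
\item[(iv)] If $s>3/2$, then $(L^2(0,1),d_s)$ is complete and has the $L^2$ topology. If $1\le s\le3/2$, it has neither property.
\end{enumerate}
\end{theorem}

The failure in (iii) is a property of the metric space itself, and not only of the class of admissible paths.

\begin{theorem}\label{th:loss}
Let $1<s<3/2$. There are $f_0\ne f_1$ in $L^2(0,1)$, of arbitrarily small norm, such that the action has no minimizer in $\A(f_0,f_1)$ and
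\[
d_s(f_0,g)+d_s(g,f_1)>d_s(f_0,f_1)\qquad\text{for every }g\in L^2(0,1)\setminus\{f_0,f_1\}.
\]
\end{theorem}

\subsection{Weak solutions}
Let $g^\eta$ denote mollification in $x$ by an even nonnegative kernel. The commutator lemma \cite[Lemma II.1]{DL} states that if $g\in L^2(\T\times(0,1))$ and $v\in L^2(0,1;H^1(\T))$, then
\begin{equation}\label{eq:comm}
v\,\partial_xg^\eta-(v\,\partial_xg)^\eta\to0\quad\text{in }L^1(\T\times(0,1)),
\end{equation}
where $v\,\partial_xg=(vg)_x-v_xg$. An \emph{integral curve} of $v$ is an absolutely continuous solution of $\dot X=v(X,t)$ on $[0,1]$. Integral curves exist from every point, but need not be unique.

\begin{lemma}\label{lem:chain}
\begin{enumerate}
\item[(a)] Let $f=(f^1,\dots,f^n)$ solve \eqref{eq:weak} with a common velocity $v$ and sources $z=(z^1,\dots,z^n)$. If $\beta\in C^1(\R^n)$ has bounded gradient, then $(\beta(f),v,\nabla\beta(f)\cdot z)\in\A(\beta(f_0),\beta(f_1))$.
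\item[(b)] For $n=1$ the same holds for a truncation $\Pi(f)=\max(p,\min(f,q))$, with source $z\one_{\{p<f<q\}}$. In particular $d_s(\Pi f_0,\Pi f_1)\le d_s(f_0,f_1)$.
\item[(c)] If $X_-\le X_+$ are integral curves of $v$, then $\one_{\{X_-(t)<x<X_+(t)\}}$ solves \eqref{eq:weak} with $z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f^\eta$ belongs to $W^{1,1}(0,1;C^1)$ and has endpoints $f_i^\eta$. By \eqref{eq:comm} it solves $f^\eta_t+vf_x^\eta=z^\eta+o_{L^1}(1)$. The classical chain rule and the limit $\eta\to0$ give (a). For (b), approximate $\Pi$ uniformly by $C^1$ functions whose derivatives converge boundedly and everywhere to $\one_{(p,q)}$. Part (c) is the identity $\frac{d}{dt}\int_{X_-}^{X_+}\phi\dd x=\int_{X_-}^{X_+}\phi_t+(v\phi)_x\dd x$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $s>1$, and let $(f^n,v^n,z^n)\in\A(f_0^n,f_1^n)$ have bounded action. Suppose that $f^n$ is bounded in $L^\infty(0,1;L^2)$ and $f_i^n\rightharpoonup f_i$ in $L^2$. Then a subsequence converges weakly to some $(f,v,z)\in\A(f_0,f_1)$, with $A(f,v,z)\le\liminf A(f^n,v^n,z^n)$. Moreover $f^n\to f$ in $C([0,1];H^{-\sigma}(\T))$ for all $\sigma>0$. Any sequence of integral curves of $v^n$ has a subsequence that converges uniformly to an integral curve of $v$.
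\end{lemma}

\begin{proof}
By \eqref{eq:weak}, $\partial_tf^n$ is bounded in $L^2(0,1;H^{-1})$. The Arzel\`a--Ascoli theorem gives the convergence of $f^n$. For smooth $\phi$ on $\T\times[0,1]$ we have $(v^n\phi)_x\rightharpoonup(v\phi)_x$ in $L^2(0,1;H^{s-1})$. Taking $\sigma=s-1$, we can pass to the limit in \eqref{eq:weak}. The action is weakly lower semicontinuous.

Integral curves $X^n$ are bounded in $H^1(0,1)$, so a subsequence converges uniformly to some $X$. Then $\int_0^tv^n(X^n)-v^n(X)\to0$ by the embedding $H^1\subset C^{1/2}$, and $\int_0^tv^n(X)\to\int_0^tv(X)$ by weak convergence.
\end{proof}

The proofs of both lemmas are local in $x$. We will also use them for bounded solutions on $\R$.

\subsection{Degeneracy for $s\le1$}
We begin with an upper bound. Let $|f_0|,|f_1|\le H$ and $0<\eta<1$. Choose $M=M(\eta)$ so that the time-one flow of $M\sin\pi x$ maps $(0,\eta)$ onto an interval containing $(0,1-\eta)$. For $N\in\mathbb N$, the time-one flow $\psi$ of $v_N=MN^{-1}\sin\pi Nx$ then maps a set $E\subset(0,1)$ of measure $\eta$ onto a set of measure at least $1-\eta$.

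Put $g=f_1\circ\psi$ on $E$ and $g=f_0$ elsewhere. Move linearly from $f_0$ to $g$, transport $g$ to $g\circ\psi^{-1}$, and move linearly to $f_1$. This gives
\begin{equation}\label{eq:upper}
d_s(f_0,f_1)\le4H\sqrt\eta+M(\eta)\,a(\pi N)^{1/2}/N .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
For $s<1$, let $N\to\infty$ and then $\eta\to0$ in \eqref{eq:upper}. Since bounded signals are dense, $d_s\equiv0$.

Let $s\ge1$, and let $\Pi$ be the truncation to $[-M,M]$. Apply \eqref{eq:weak} to $\beta=\Pi$ and $\beta=\Pi^2$, using Lemma \ref{lem:chain}. For smooth $\phi(x)$ we obtain
\[
\Big|\int_0^1\phi\,(\beta(f_1)-\beta(f_0))\dd x\Big|\le C_{M,\phi}\,d_s(f_0,f_1).
\]
Hence $d_s(f_n,f)\to0$ implies $\Pi f_n\rightharpoonup\Pi f$ and $\|\Pi f_n\|\to\|\Pi f\|$, so $\Pi f_n\to\Pi f$ in $L^2$ for every $M$. This implies convergence in measure, and also the positivity of $d_s$.
\end{proof}

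\subsection{Existence of minimizing paths}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
Let $s>1$. By Lemma \ref{lem:chain}(b) we can truncate a minimizing sequence to any interval that contains the values of $f_0$ and $f_1$. Lemma \ref{lem:compact} then gives a minimizer with values in that interval.

For $s<1$ and $f_0\ne f_1$, the infimum $0$ is not attained. For $s=1$ we recall the argument of \cite[Proposition 2.3]{HSY}. By \eqref{eq:upper} with $N=1$, we have $d_1^2(0,H)<H^2/2$ for large constants $H$. A minimizer between $0$ and $H$ would therefore have $v\ne0$. The path $(f(2x,t),\frac12v(2x,t),z(2x,t))$ has the same endpoints. It has smaller action, because $a(2k)/4<a(k)$.
\end{proof}

For $s>3/2$ we have $\|v_x\|_{L^\infty}\le C\|v\|_V$. Apply Lemma \ref{lem:chain}(a) to the $C^1$ function $\beta$ that equals $f^2$ for $|f|\le M$ and is affine beyond. It satisfies $|\beta'|^2\le4\beta$. Gronwall's inequality and the limit $M\to\infty$ show that every admissible path satisfies
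\begin{equation}\label{eq:gronwall}
\sup_t\|f(t)\|\le e^{C\sqrt A}\big(\|f_0\|+\sqrt{2A}\big)\qquad(s>3/2).
\end{equation}
At the critical order we use the following substitute, which is proved in Section \ref{sec:critical}.

\begin{proposition}\label{prop:critical}
For $s=3/2$, every minimizer with $f\in L^\infty((0,1)^2)$ satisfies \eqref{eq:L2}.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}(iii)]
Let $s\ge3/2$. Truncate $f_0$ and $f_1$ to $[-n,n]$, and join the truncations by a bounded minimizer. Its action is at most $d_s^2(f_0,f_1)$. It satisfies \eqref{eq:L2}, by \eqref{eq:gronwall} or by Proposition \ref{prop:critical}. By Lemma \ref{lem:compact}, a subsequence converges to a minimizer in $\A(f_0,f_1)$ that satisfies \eqref{eq:L2}.

For $s<3/2$, nonexistence follows from part (ii) and from Theorem \ref{th:loss}, which is proved in Section \ref{sec:loss}.
\end{proof}

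\subsection{Completeness and topology}

\begin{proof}[Proof of Theorem \ref{th:main}(iv)]
Let $s>3/2$, and let $(f_n)$ be Cauchy for $d_s$. Given $0<\eta<1$, choose $N$ such that $d_s(f_N,f_n)<\eta$ for $n\ge N$. Choose a smooth $g$ with $\|f_N-g\|<\eta$. Join $f_N$ to $f_n$ by a path of action less than $\eta^2$, with flow $\Phi^n_t$. Subtracting the solution $g\circ(\Phi_t^n)^{-1}$ and applying \eqref{eq:gronwall}, we get
\[
\|f_n-g\circ(\Phi_1^n)^{-1}\|\le C\eta .
\]
The functions $g\circ(\Phi^n_1)^{-1}$ are uniformly bounded and uniformly Lipschitz. Hence $(f_n)$ is totally bounded in $L^2$. Since $d_s$ is dominated by the $L^2$ distance, all its $L^2$ limit points coincide, and the sequence converges in both metrics. This proves both claims.

Let $1\le s\le3/2$. Fix an open interval $I\Subset(0,1)$ with midpoint $x_0$, and let $\eta>0$. The functional $v\mapsto v'(x_0)$ is unbounded on $H^{3/2}$. Taking the odd part about $x_0$ and cutting off, we find $v\in C_c^\infty(I)$ with $v(x_0)=0$, $v'(x_0)\ge1/\eta$ and $\|v\|_V\le\eta$. Let $\psi$ be its time-one flow. If $J\subset I$ is a small enough interval around $x_0$ and $g=|J|^{-1/2}\one_J$, then $\|g\circ\psi\|^2\le2e^{-1/\eta}$. For every $f$ that vanishes on $I$,
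\[
d_s(f,f+g)\le\|g\circ\psi\|+\|v\|_V .
\]
Using disjoint intervals, we obtain disjointly supported $g_n$ with $\|g_n\|=1$ and
\[
d_s(0,g_n)\le2^{-n},\qquad d_s\Big(\sum_{j<n}g_j,\sum_{j\le n}g_j\Big)\le2^{-n}.
\]
The first inequality shows that the topologies differ. By the second, the partial sums are Cauchy. By part (i) their only possible limit is $\sum_jg_j$, which is not in $L^2$.
\end{proof}

\section{Properties of minimizing paths}\label{sec:properties}

In this section $1<s\le3/2$. For a suitable constant $c_s>0$,
\begin{equation}\label{eq:gagliardo}
\sum_k|k|^{2s}|\hat v_k|^2=c_s\int_0^1\!\!\int_\R\frac{|v_x(x)-v_x(x')|^2}{|x-x'|^{2s-1}}\dd x'\dd x .
\end{equation}

\subsection{The Euler--Lagrange equation}

\begin{lemma}\label{lem:EL}
Let $\xi$ be smooth and odd on $\T$. The quadratic form $B_\xi(v)=\langle v,v\xi_x-\xi v_x\rangle_V$, defined for smooth $v$, extends continuously to $V$. Every minimizer satisfies, in the sense of distributions on $(0,1)$,
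\begin{equation}\label{eq:EL}
\frac{d}{dt}\langle v,\xi\rangle_V=B_\xi(v)+\frac12\int_0^1z^2\xi_x\dd x .
\end{equation}
\end{lemma}

\begin{proof}
With $u=v_x$ we have $(v\xi_x-\xi v_x)_x=v\xi_{xx}-\xi u_x$. Only the pairings of $u$ with $\xi u_x$ need attention. In $L^2$ this pairing is $-\frac12\int\xi_xu^2$. In the form \eqref{eq:gagliardo}, an integration by parts turns it into
\[
-\frac{c_s}2\iint\frac{|u(x)-u(x')|^2}{|x-x'|^{2s-1}}\Big(\xi_x(x)+\xi_x(x')-(2s-1)\frac{\xi(x)-\xi(x')}{x-x'}\Big)\dd x'\dd x .
\]
Thus $|B_\xi(v)|\le C_\xi\|v\|_V^2$.

Let $\Psi_\sigma$ be the flow of $\xi$, and put $U_\sigma v=(\Psi_\sigma'v)\circ\Psi_\sigma^{-1}$. For smooth $v$ we have $\frac{d}{d\sigma}\frac12\|U_\sigma v\|_V^2=B_\xi(U_\sigma v)$. By Gronwall's inequality and density, $U_\sigma$ is a strongly continuous group on $V$, and this identity holds for all $v\in V$.

Let $\phi\in C_c^\infty(0,1)$. Composing $f$ and $z$ with $\Psi_{\eta\phi(t)}^{-1}$ gives an admissible path with velocity $U_{\eta\phi}v+\eta\phi'\xi$. The derivative of its action at $\eta=0$ vanishes, which is \eqref{eq:EL}.
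\end{proof}

\subsection{The $L^2$ bound at the critical order}\label{sec:critical}
For an odd trigonometric polynomial $v$, define
\[
Q(v)=vv_{xx}-\partial_xL^{-1}(v\,Lv_x+2v_x\,Lv).
\]

\begin{lemma}\label{lem:Q}
If $s=3/2$, then $Q$ extends to a continuous quadratic map from $V$ to $C(\T)$.
\end{lemma}

\begin{proof}
We have $Q(v)=\sum_{k,l\ne0}\sigma(k,l)\hat v_k\hat v_le^{inx}$, where $n=k+l$ and
\[
2\sigma(k,l)=\frac{n}{a(n)}\big[(l+2k)a(l)+(k+2l)a(k)\big]-k^2-l^2 .
\]
We claim that $|\sigma(k,l)|\le C\min(k^2,l^2)$. By symmetry we may assume $k\ge|l|\ge\pi$. The cancellation we use is $3a(k)-ka'(k)=3\kappa+\lambda k^2=O(k^2)$.

Suppose $l\ge-k/2$. Then $a(n)$ is comparable to $k^3$, and $n(l+2k)a(l)/a(n)=O(l^2)$. Taylor expansion of $a(k+l)$ gives
\[
n(k+2l)a(k)-k^2a(n)=kl\big(3a(k)-ka'(k)\big)+O(k^3l^2)=O(k^3l^2).
\]
So $\sigma=O(l^2)$.

Suppose $l<-k/2$. Then $0\le n<k/2$ and $k^2\le4l^2$. The case $n=0$ is immediate. Otherwise the bracket equals
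\[
(k+n)a(k-n)+(2n-k)a(k)=n\big(3a(k)-ka'(k)\big)+O(n^2k^2)=O(n^2k^2).
\]
Since $n/a(n)=O(n^{-2})$, the claim follows.

Put $c_k=|k|^{3/2}|\hat v_k|$. By the claim and Hardy's inequality for sequences,
\[
\sum_{k,l}|\sigma(k,l)\hat v_k\hat v_l|\le C\sum_kc_k\frac1{|k|}\sum_{|l|\le|k|}c_l\le C\|v\|_V^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:critical}]
Let $u=v_x$. For smooth even $\phi$, take $\xi=-L^{-1}\phi_x$ in \eqref{eq:EL}. Then
\[
\langle v,\xi\rangle_V=\int_0^1u\phi,\qquad B_\xi(v)=\int_0^1u(v\phi)_x+Q(v)\phi .
\]
The second identity follows by integration by parts for trigonometric polynomials, and by continuity in general. Therefore
\[
u_t+vu_x=Q(v)+\tfrac12K*z^2,
\]
where convolution with $K$ is the multiplier $k^2/a(k)=(\veps|k|)^{-1}+O(k^{-2})$. The kernel $K$ is a positive multiple of $-\log|\sin(\pi x/2)|$ plus a bounded function, so it is integrable and bounded below. By Lemma \ref{lem:Q}, the right-hand side is in $L^1$ and is at least $-C_0(\|v\|_V^2+\|z\|^2)$. Hence
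\[
\tilde u=u+C_0\int_0^t\big(\|v\|_V^2+\|z\|^2\big)\dd t'
\]
satisfies $\tilde u_t+v\tilde u_x\ge0$ and $u\le\tilde u\le u+2C_0A$.

Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Split $\|f(t)\|^2$ into
\[
y_-(t)=\int_0^1f^2\chi(\tilde u)\dd x,\qquad y_+(t)=\int_0^1f^2(1-\chi(\tilde u))\dd x .
\]
Differentiate these integrals in time with $f^\eta,\tilde u^\eta$ in place of $f,\tilde u$. The term that contains $\chi'$ has a sign, up to a commutator. Since $f$ is bounded, all commutators vanish in the limit by \eqref{eq:comm}. At $t=0,1$ we use only $0\le\chi\le1$. For a.e.\ $t$ this yields
\begin{align*}
y_-(t)&\le\|f_0\|^2+\int_0^t\!\!\int_0^1\chi(\tilde u)\,(2fz+uf^2),\\
y_+(t)&\le\|f_1\|^2-\int_t^1\!\!\int_0^1(1-\chi(\tilde u))\,(2fz+uf^2).
\end{align*}
We have $u\le1$ where $\chi(\tilde u)\ne0$, and $u\ge-2C_0A$ where $\chi(\tilde u)\ne1$. Thus
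\[
y_-(t)\le\|f_0\|^2+2A+2\int_0^ty_-,\qquad y_+(t)\le\|f_1\|^2+2A+(1+2C_0A)\int_t^1y_+ .
\]
Gronwall's inequality, forward for $y_-$ and backward for $y_+$, gives \eqref{eq:L2} for a.e.\ $t$. Weak continuity extends it to all $t$.
\end{proof}

\subsection{Regularity over plateaus}
We call $v\in V$ \emph{harmonic} on an open interval $J\subset(0,1)$ if $\langle v,\varphi\rangle_V=0$ for all $\varphi\in C_c^\infty(J)$.

\begin{lemma}\label{lem:plateau}
Let $(f,v,z)\in\A(f_0,f_1)$, and let $X_-<X_+$ be integral curves of $v$. Put $J_t=(X_-(t),X_+(t))$ and $\chi(x,t)=\one_{J_t}(x)$. Suppose that $f$ is bounded, and that $f_i=h$ on $J_i$ for $i=0,1$ and a constant $h$. If $\varphi\in L^2(0,1;V)$ and $\varphi(t)$ vanishes on $(0,1)\setminus J_t$, then
\[
\big(f(1-\chi)+h\chi,\ v+\varphi,\ z(1-\chi)\big)\in\A(f_0,f_1).
\]
In particular, if $(f,v,z)$ is a minimizer, then $v(t)$ is harmonic on $J_t$ for a.e.\ $t$.
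\end{lemma}

\begin{proof}
For $\varphi=0$ this follows from Lemma \ref{lem:chain}(a),(c). Adding $\varphi$ changes \eqref{eq:weak} by $h\iint(\varphi\phi)_x=0$. The last statement is the first variation in $\varphi$.
\end{proof}

\begin{lemma}\label{lem:interior}
Let $1<s<3/2$. If $v$ is harmonic on $(x_*-r,x_*+r)$, then $v$ is $C^2$ there and
\[
|v_{xx}(x)|\le Cr^{s-5/2}\|v\|_V\qquad\text{for }|x-x_*|\le r/2 .
\]
\end{lemma}

\begin{proof}
On $\pi\mathbb Z$, the function $1/a$ agrees with a smooth symbol of order $-2s$. The kernel estimates for such symbols \cite[Chapter VI, \S4.1]{Stein} and Poisson summation show that the kernel $G_L$ of $L^{-1}$ satisfies
\[
|G_L^{(j)}(x)|\le C_j|x|^{2s-1-j}\qquad\text{for }j\ge2,\ 0<|x|\le1 .
\]
A smooth dyadic piece of $G_L''$ at $|x|\sim r'$ therefore has $H^s$ norm at most $C(r')^{s-5/2}$. Since $Lv$ vanishes on the interval, only the pieces with $r'\gtrsim r$ contribute to $v_{xx}(x)=(G_L''*Lv)(x)$. Summing them and using $\|Lv\|_{H^{-s}}\le C\|v\|_V$ proves the lemma.
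\end{proof}

\section{Loss of geodesics for $1<s<3/2$}\label{sec:loss}

Throughout this section $1<s<3/2$, and we set
\[
\theta=\tfrac32-s\in(0,\tfrac12),\qquad\alpha=2s-2=1-2\theta\in(0,1).
\]
We first analyze a scale-invariant problem on the line. We then show that it describes all minimizers after a small copy of its data is placed on top of a plateau. Finally we iterate this operation.

\subsection{A model problem}
Let $W$ be the Hilbert space of functions $w$ on $\R$ with $w'\in\dot H^{s-1}(\R)\subset L^{1/\theta}(\R)$, normed by $\|w\|_W^2=w(0)^2+[w]^2$, where
\[
[w]^2=c_s\iint_{\R^2}\frac{|w'(y)-w'(y')|^2}{|y-y'|^{1+\alpha}}\dd y\dd y'.
\]
We write $[\cdot,\cdot]$ for the corresponding bilinear form. Scaling and the Sobolev inequality give
\begin{equation}\label{eq:W}
[r\,w(\cdot/r)]=r^\theta[w],\qquad\|w'\|_{L^{1/\theta}}\le C[w],\qquad|w(y)-w(y')|\le C[w]\,|y-y'|^{1-\theta}.
\end{equation}

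Fix $\chi_0\in C_c^\infty(-2,2)$ with $\chi_0=1$ on $[-1,1]$. Then
\begin{equation}\label{eq:cutoff}
[w\chi_0(\cdot/N)-w]\to0\qquad\text{as }N\to\infty .
\end{equation}
Indeed, on functions with $w(0)=0$ the cutoff operators are uniformly bounded by scaling. On the dense set where $w'\in C_c^\infty$, which contains the constants, the error is $O(N^{1/2-s})$. In particular $C_c^\infty(\R)$ is dense for $[\cdot]$.

The symbol $|k|^{-2s}$ has the kernel $G(y)=-c|y|^{1+\alpha}$, up to an additive constant, with $c>0$. Thus, if $\sum p_i=0$,
\begin{equation}\label{eq:green}
\Big[\sum_ip_iG(\cdot-q_i),\,w\Big]=\sum_ip_iw(q_i)\qquad(w\in W).
\end{equation}
Consequently, among functions with prescribed values at the $q_i$, the minimizer of $[\cdot]$ has the form $\sum p_iG(\cdot-q_i)+\mathrm{const}$ with $\sum p_i=0$.

For small $b,\delta>0$, define
\[
g_0=\one_{(-1,1)}+\one_{(-b,b)},\qquad g_1=\one_{(-1+\delta,1+\delta)}+\one_{(-b,b)} .
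\]
Let $|\nu|\le1$. A \emph{$\nu$-competitor} is a pair $(g,w)$, with $0\le g\le2$ and $w\in L^2(0,1;W)$, that solves weakly
\[
g_\tau+wg_y=0,\qquad g(y,0)=g_0(y),\qquad g(y,1)=g_1\big(e^{\nu\delta}(y-\zeta)\big)
\]
for some $\zeta\in\R\cup\{\infty\}$. Here $\zeta=\infty$ means $g(\cdot,1)=0$. Its energy is $\E=\int_0^1[w]^2\dd\tau$, and $\E_*(\nu)$ denotes the infimum of the energy.

A competitor is \emph{centered} if $w(0,\tau)=0$. Any competitor can be centered, without changing $\E$, by passing to the frame of an integral curve that starts at $0$.

\begin{proposition}\label{prop:model}
There are $b,\gamma,\delta\in(0,\frac12)$ and $c_0>0$ such that, for $|\nu|\le\gamma$, we have $\E_*(\nu)<\delta/2$ and the following hold.
\begin{enumerate}
\item[(a)] Let $(g,w)$ be a centered $\nu$-competitor with $\E\le\delta$. Then $|\zeta|\le b/20$, every integral curve that starts in $[-3,3]$ moves by at most $b/20$, and $\int_{-2}^2g(y,\tau)\dd y\ge3/2$ for all $\tau$. Also $e^{-\nu\delta}\in(0.9,1.1)$ and $\delta<b/20$.
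\item[(b)] If in addition $\E=\E_*(\nu)$, then $R(\tau)=\exp\int_0^\tau w_y(0,\tau')\dd\tau'$ is well defined and belongs to
\[
\mathcal R=\big\{R\in W^{2,\infty}(0,1):\ R>0,\ R(0)=1,\ |(\log R)'|\le\tfrac12,\ (R^\theta)''\le-c_0R^\theta\big\}.
\]
Moreover $|\nu\delta+\log R(1)|<\gamma\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $q=(-1,-b,b,1)$ and $\iota=(1,0,0,1)$. The jumps of $g(\cdot,1)$ are at $q_i'=\zeta+e^{-\nu\delta}(q_i+\delta\iota_i)$. Let $w_\nu$ minimize $[\cdot]$ subject to two conditions: $w_\nu(0)=0$, and $w_\nu(q_i)-(\iota_i-\nu q_i)$ is independent of $i$. Then
\[
w_\nu=w_0-\nu w_{\rm odd},
\]
where $w_0$ is even and $w_{\rm odd}$ is odd with $w_{\rm odd}(q_i)=q_i$. In Steps 1--3 the number $b$ is fixed, $\delta\to0$, and all errors are uniform in $|\nu|\le1$.

\emph{Step 1: small energy forces the jumps to be matched.}
Let $(g,w)$ be centered with $\E\le\delta$. By \eqref{eq:W}, integral curves that start in $[-3,3]$ move by $O(\sqrt\E)$. Let $Y_i$ start at $q_i$, and let $Z_\pm$ start at $\pm2$. By Lemma \ref{lem:chain},
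\[
\omega=\big(\min(g,1)-\one_{(Y_1,Y_4)}\big)^2\,\one_{(Z_-,Z_+)}
\]
solves the transport equation, with $0\le\omega\le1$ and $\omega(\cdot,0)=0$. Its mass $M(\tau)$ satisfies
\[
M'=\int\omega w_y\dd y\le C[w]M^{1-\theta}.
\]
Hence $M\le C\E^{1/(2\theta)}\le C\E$. It follows that $\int_{-2}^2g\ge2-O(\sqrt\E)$, that $\zeta$ is finite, and that $q_i'=Y_i(1)+O(\E)$ for $i=1,4$. The same argument with $(g-1)_+$ and $Y_2,Y_3$ treats $i=2,3$. This proves (a) for small $\delta$. Using the H\"older bound in \eqref{eq:W}, we also get
\begin{equation}\label{eq:match}
q_i'-q_i=\int_0^1w(q_i,\tau)\dd\tau+O(\E^{1-\theta/2}).
\end{equation}

\emph{Step 2: the leading order.}
Take $\zeta=0$, move the four jumps along straight lines from $q$ to $q'$, and use at each time the velocity of least seminorm that does so. This least seminorm depends continuously on the nodes, by \eqref{eq:green}. Therefore
\[
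\E_*(\nu)\le\delta^2\big([w_\nu]^2+o(1)\big).
\]
Now let $(g,w)$ be a centered minimizer. By \eqref{eq:green} and \eqref{eq:match}, $\int_0^1[w/\delta,w_\nu]\dd\tau=[w_\nu]^2+o(1)$. Expanding the square gives $\int_0^1[w/\delta-w_\nu]^2\dd\tau=o(1)$.

Variations by reparametrization of time show that $[w(\tau)]$ is constant. The proof of Lemma \ref{lem:EL} applies on the line and gives
\begin{equation}\label{eq:ELmodel}
\frac{d}{d\tau}[w,\xi]=B_\xi(w)\qquad\text{for }\xi\in C_c^\infty(\R).
\end{equation}
Here $B_\xi$ now denotes the continuous extension of $[w,w\xi'-\xi w']$ to $W$. So $[w/\delta,\xi]$ oscillates in $\tau$ by $O(\delta)$. Approximating $w_\nu$ by such $\xi$, we find $[w/\delta,w_\nu]=[w_\nu]^2+o(1)$ uniformly in $\tau$. Since also $[w/\delta]^2=[w_\nu]^2+o(1)$, we conclude that
\begin{equation}\label{eq:leading}
\operatorname*{ess\,sup}_\tau\|w(\tau)/\delta-w_\nu\|_W=o(1).
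\end{equation}

\emph{Step 3: the stretching at the origin.}
Let $\Sigma=\{b/3\le|y|\le3\}$. Argue as in Lemma \ref{lem:plateau}: set $g=2$ between integral curves that start at $\pm b/2$, and set $g=0$ outside $(Z_-,Z_+)$. This shows that, for a.e.\ $\tau$, we have $[w(\tau),\varphi]=0$ whenever $\varphi\in W$ vanishes on $\Sigma$.

Take $\chi\in C_c^\infty(\R\setminus\{0\})$ with $\chi=1$ near $\Sigma$, and put $\xi=-\chi G'$. By \eqref{eq:green},
\[
w(\eta,\tau)=[w,G(\cdot-\eta)-G]=[w,\chi\,(G(\cdot-\eta)-G)].
\]
Dividing by $\eta$ and letting $\eta\to0$ gives $w_y(0,\tau)=[w,\xi]$. Similarly $[w_\nu,\xi]=w_\nu'(0)=-\nu w_{\rm odd}'(0)$. Now \eqref{eq:ELmodel} and \eqref{eq:leading} give, uniformly in $\tau$,
\begin{equation}\label{eq:Rexp}
(\log R)'=\delta\big(-\nu w_{\rm odd}'(0)+o(1)\big),\qquad
\frac{(R^\theta)''}{R^\theta}=\theta\delta^2\big(B_\xi(w_\nu)+\theta\nu^2w_{\rm odd}'(0)^2+o(1)\big).
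\end{equation}

\emph{Step 4: the choice of parameters.}
We claim that for small $b$,
\begin{equation}\label{eq:signs}
B_\xi(w_0)<0\qquad\text{and}\qquad|1-w_{\rm odd}'(0)|<1 .
\end{equation}

The function $w_0$ is a nonzero multiple of
\[
F(y)=|y-b|^{1+\alpha}+|y+b|^{1+\alpha}-|y-1|^{1+\alpha}-|y+1|^{1+\alpha}+2-2b^{1+\alpha}.
\]
This $F$ corresponds to $p=(1,-1,-1,1)/c$ in \eqref{eq:green}. Mollifications of $F$ converge in $W$ and in $C^1_{\rm loc}$, so
\begin{align*}
B_\xi(F)&=\sum_ip_i(F\xi'-\xi F')(q_i)\\
&=2(1+\alpha)\big(\alpha F(1)-F'(1)-\alpha b^{\alpha-1}F(b)+b^\alpha F'(b)\big).
\end{align*}
As $b\to0$ we have $F(1)\to2(2-2^\alpha)$ and $F'(1)\to(1+\alpha)(2-2^\alpha)$, while $F(b)=O(b^{1+\alpha})$ and $F'(b)=O(b^\alpha)$. Therefore
\[
B_\xi(F)\to-2(1-\alpha^2)(2-2^\alpha)<0 .
\]

For the second inequality, let $O_1(y)=2^{-1-\alpha}(|y+1|^{1+\alpha}-|y-1|^{1+\alpha})$, and put $c_\alpha=O_1'(0)=(1+\alpha)2^{-\alpha}\in(0,2)$. Then $w_{\rm odd}(y)=k_1O_1(y)+k_2\,b\,O_1(y/b)$, where
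\[
k_1+k_2\,b\,O_1(1/b)=1,\qquad k_1O_1(b)/b+k_2=1 .
\]
As $b\to0$ we get $k_1\to1$ and $k_2\to1-c_\alpha$. Hence $1-w_{\rm odd}'(0)=1-(k_1+k_2)c_\alpha\to(1-c_\alpha)^2<1$. This proves \eqref{eq:signs}.

Fix such a $b$. Then choose $\gamma$ so that $B_\xi(w_\nu)+\theta\nu^2w_{\rm odd}'(0)^2<0$ for $|\nu|\le\gamma$. Finally take $\delta$ small. Part (b) follows from \eqref{eq:Rexp} and \eqref{eq:signs}.
\end{proof}

From now on $b,\gamma,\delta,c_0$ are fixed.

\subsection{Inserting a small copy of the model}
A \emph{marked pair} of height $h$ consists of signals $0\le f_0,f_1\le h$, open intervals $I_i\Subset(0,1)$ on which $f_i=h$, and a point $x_0\in I_0$, subject to two conditions.
\begin{enumerate}
\item[(M1)] The velocity $v$ of every minimizer in $\A(f_0,f_1)$ has integral curves $0<X_-<X<X_+<1$ with $X(0)=x_0$ and $X_\pm(i)\in I_i$ for $i=0,1$.
\end{enumerate}
Truncating a minimizer to $[0,h]$ leaves it a minimizer with the same velocity. So Lemmas \ref{lem:plateau} and \ref{lem:interior} show that $v$ is $L^2$ in time and $C^2$ in space near the graph of $X$. In particular $X$ is unique, and the \emph{profile}
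\[
\rho(t)=\exp\int_0^tv_x(X(t'),t')\dd t'
\]
is well defined.
\begin{enumerate}
\item[(M2)] The functions $\log\rho$ are bounded uniformly over all minimizers, and $|\log\rho(1)|\le\gamma\delta$.
\end{enumerate}
The pair $f_0=f_1=0$ is marked, with $h=0$ and $\rho\equiv1$.

For positive continuous functions $\rho,R$ on $[0,1]$, define
\[
T_\rho=\int_0^1\rho^{-2\theta},\qquad\tau_\rho(t)=\frac1{T_\rho}\int_0^t\rho^{-2\theta},\qquad\rho\star R=\rho\cdot(R\circ\tau_\rho).
\]

\begin{proposition}\label{prop:step}
Given a marked pair $(f_0,f_1)$ of height $h$ and numbers $\mu,\eta>0$, there is a marked pair $(f_0',f_1')$ of height $h'>h$ with the following properties.
\begin{enumerate}
\item[(a)] $\min(f_i',h)=f_i$ and $\|f_i'-f_i\|^2\le8\mu$.
\item[(b)] Every profile $\rho'$ of the new pair satisfies $\|\log\rho'-\log(\rho\star R)\|_{L^\infty}\le\eta$ for some profile $\rho$ of the old pair and some $R\in\mathcal R$.
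\item[(c)] Every minimizer for the new pair with $0\le f\le h'$ satisfies $\|f(t)\|^2\ge\mu\rho'(t)/8$ for all $t$, where $\rho'$ is its profile.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose an old minimizer, with curve $X^*$ and profile $\rho^*$, such that $T_{\rho^*}\ge T_\rho/2$ for all old profiles $\rho$. Put $x_1=X^*(1)\in I_1$. For small $\ell>0$, set $H=(\mu/\ell)^{1/2}$ and
\[
f_i^\ell(x)=f_i(x)+Hg_i\Big(\frac{x-x_i}\ell\Big),\qquad h^\ell=h+2H,\qquad I_i^\ell=x_i+\ell(-b,b).
\]
The marked point remains $x_0$. Property (a) is clear. Write $d=d_s(f_0,f_1)$ and $d_\ell=d_s(f_0^\ell,f_1^\ell)$.

We show that the remaining properties hold for all small $\ell$. It suffices to take any sequence $\ell\to0$, with minimizers $(f^\ell,v^\ell,z^\ell)$ satisfying $0\le f^\ell\le h^\ell$, and to verify the properties along a subsequence.

\emph{Step 1: an upper bound.}
Let $(\bar f,\bar v,\bar z)$ be any old minimizer whose curve satisfies $\bar X(1)=x_1$. Let $\rho$ be its profile, and put $\nu=\delta^{-1}\log\rho(1)$. We claim that
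\begin{equation}\label{eq:limsup}
\limsup_{\ell\to0}\ \ell^{-2\theta}(d_\ell^2-d^2)\le\frac{\veps\,\E_*(\nu)}{2T_\rho}.
\end{equation}

Take a centered $\nu$-competitor $(g,w)$ of nearly minimal energy. Multiply $g$ by the indicator of the region between integral curves that start at $\pm2$, and translate by $-\tau\zeta$. By Proposition \ref{prop:model}(a), we obtain a competitor of the same energy with $\zeta=0$ and with $g$ supported in $[-4,4]$. By \eqref{eq:cutoff} we may also assume, at an arbitrarily small cost, that $w$ is supported in $[-2N,2N]$ for some $N\ge5$.

Put $y=(x-\bar X(t))/(\ell\rho(t))$ and $\tau=\tau_\rho(t)$. The function $g(y,\tau)$ goes from $g_0((x-x_0)/\ell)$ to $g_1((x-x_1)/\ell)$. It is transported by the field
\[
\bar v(\bar X,t)+\bar v_x(\bar X,t)(x-\bar X)+\ell\rho\,\dot\tau_\rho\,w(y,\tau).
\]
Near its support this field equals $\bar v+\varphi$, where
\[
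\varphi=\ell\rho\,\dot\tau_\rho\,w(y,\tau)-\chi_0(y/N)\big(\bar v(x,t)-\bar v(\bar X,t)-\bar v_x(\bar X,t)(x-\bar X)\big).
\]
By Lemma \ref{lem:interior} and interpolation between $L^2$ and $H^2$, the second term of $\varphi$ has $V$ norm at most $C\ell^{1+\theta}\|\bar v(t)\|_V$. For the first term, \eqref{eq:gagliardo} and \eqref{eq:W} give the squared norm
\[
\veps(\ell\rho)^{2\theta}\dot\tau_\rho^2[w]^2+O(\ell)\|w\|_W^2 .
\]
Since $\rho^{2\theta}\dot\tau_\rho=1/T_\rho$ and $2\theta<1$, we obtain
\[
\int_0^1\|\varphi\|_V^2\dd t=\ell^{2\theta}\big(\veps\E/T_\rho+o(1)\big).
\]

For small $\ell$, the field $\varphi$ is supported between the curves $\bar X_\pm$ of (M1), so it is orthogonal to $\bar v$. By Lemma \ref{lem:plateau}, there is a path from $f_0$ to $f_1$ with velocity $\bar v+\varphi$ and action at most $d^2+\frac12\int\|\varphi\|_V^2$. Adding $Hg(y,\tau)$ to this path proves \eqref{eq:limsup}. In particular, using the minimizer chosen at the start, $d_\ell^2\le d^2+C\ell^{2\theta}$.

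\emph{Step 2: separating the scales.}
The truncated paths $(\min(f^\ell,h),v^\ell,z^\ell\one_{\{f^\ell<h\}})$ join $f_0$ to $f_1$, and their action is at most $d_\ell^2$. By Lemma \ref{lem:compact}, a subsequence converges to an old minimizer. Call its velocity $\bar v$, its curve $\bar X$ and its profile $\rho$, and put $\nu=\delta^{-1}\log\rho(1)$. We do not yet know that $\bar X(1)=x_1$.

Choose the curves $\bar X_\pm$ in (M1) so close to $\bar X$ that they lie in the region where $\bar v$ is Lipschitz in $x$. They are then the only integral curves from their starting points. Let $X^\ell$ and $X^\ell_\pm$ be integral curves of $v^\ell$ with the same starting points as $\bar X$ and $\bar X_\pm$. They converge uniformly to $\bar X$ and $\bar X_\pm$. So there is $r>0$ such that, for small $\ell$,
\[
U_t=(\bar X(t)-r,\bar X(t)+r)\Subset(X_-^\ell(t),X^\ell_+(t)),\qquad X_\pm^\ell(i)\in I_i .
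\]

Let $\varphi^\ell(t)$ be the orthogonal projection of $v^\ell(t)$ onto the closure of $C_c^\infty(U_t)$ in $V$. Then $\omega^\ell=v^\ell-\varphi^\ell$ is harmonic on $U_t$. By Lemma \ref{lem:plateau}, $\omega^\ell$ is the velocity of a path from $f_0$ to $f_1$ whose source is dominated by $|z^\ell|\one_{\{f^\ell<h\}}$. That path has action at least $d^2$. By orthogonality,
\begin{equation}\label{eq:split}
\frac12\int_0^1\|\varphi^\ell\|_V^2\dd t+\frac12\iint_{\{f^\ell>h\}}(z^\ell)^2\le d_\ell^2-d^2\le C\ell^{2\theta}.
\end{equation}
Hence $\omega^\ell\rightharpoonup\bar v$ in $L^2(0,1;V)$. By Lemma \ref{lem:interior}, $\omega^\ell$ is bounded in $L^2_tC^2_x$ on $|x-\bar X(t)|\le r/2$. It follows that
\[
\rho_\ell(t):=\exp\int_0^t\omega_x^\ell(X^\ell(t'),t')\dd t'\longrightarrow\rho(t)\qquad\text{uniformly.}
\]

\emph{Step 3: the blow-up is a minimizer of the model.}
Use the coordinates $y=(x-X^\ell(t))/(\ell\rho_\ell(t))$ and $\tau=\tau_{\rho_\ell}(t)$. Extend $\varphi^\ell(t)$ by zero outside $U_t$, and define
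\[
g^\ell(y,\tau)=\frac{(f^\ell(x,t)-h)_+}H,\qquad w^\ell(y,\tau)=\frac{\varphi^\ell(x,t)-\varphi^\ell(X^\ell(t),t)}{\ell\rho_\ell\,\dot\tau_{\rho_\ell}} .
\]
On every bounded $y$-interval and for small $\ell$, Lemma \ref{lem:chain} gives
\[
g^\ell_\tau+(w^\ell+r^\ell)g_y^\ell=\tilde z^\ell .
\]
Here $r^\ell$ is the rescaled first-order Taylor remainder of $\omega^\ell$ at $X^\ell$, and it is $O(\ell)$ in $L^2_\tau C^1_{y,\rm loc}$. By \eqref{eq:split},
\[
\|\tilde z^\ell\|_{L^2}^2\le\frac{C\ell^{2\theta}}{H^2\ell}=\frac{C\ell^{2\theta}}\mu\to0 .
\]

Also by \eqref{eq:split}, $w^\ell$ is bounded in $L^2(0,1;W)$. For each $N$ and small $\ell$, \eqref{eq:gagliardo} gives
\[
\veps c_s\int_0^1\!\!\iint_{(-N,N)^2}\frac{|w^\ell_y(y)-w_y^\ell(y')|^2}{|y-y'|^{1+\alpha}}\dd y\dd y'\dd\tau\le T_{\rho_\ell}\,\ell^{-2\theta}\int_0^1\|\varphi^\ell\|_V^2\dd t .
\]
The endpoints are $g^\ell(y,0)=g_0(y)$ and
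\[
g^\ell(y,1)=g_1\big(\rho_\ell(1)(y-\zeta_\ell)\big),\qquad\zeta_\ell=\frac{x_1-X^\ell(1)}{\ell\rho_\ell(1)} .
\]
Pass to a subsequence along which $\zeta_\ell\to\zeta\in\R\cup\{\infty\}$. The local form of Lemma \ref{lem:compact} gives a limit $(g,w)$ that is a centered $\nu$-competitor. Letting $\ell\to0$ and then $N\to\infty$, we see that its energy satisfies
\begin{equation}\label{eq:liminf}
\frac{\veps\,\E}{2T_\rho}\le\liminf_{\ell\to0}\ \ell^{-2\theta}(d_\ell^2-d^2).
\end{equation}

Compare \eqref{eq:liminf} with \eqref{eq:limsup} for the profile $\rho^*$. Since $T_\rho\le2T_{\rho^*}$, we get $\E<\delta$. By Proposition \ref{prop:model}(a), $\zeta$ is finite, and hence $\bar X(1)=x_1$. We may now apply \eqref{eq:limsup} to $\bar v$ itself, and this gives $\E=\E_*(\nu)$. Let $R\in\mathcal R$ be the function provided by Proposition \ref{prop:model}(b).

\emph{Step 4: the new profile.}
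Take integral curves of $w^\ell+r^\ell$ that start at $\pm b/2$. They remain bounded by \eqref{eq:W}, so a subsequence converges uniformly to integral curves of $w$. By Proposition \ref{prop:model}(a), for small $\ell$ they stay in $b/3<|y|<2b/3$. They end in $\zeta_\ell+\rho_\ell(1)^{-1}(-b,b)$, which is $I_1^\ell$ in the new coordinates. Together with $X^\ell$, they verify (M1) for $v^\ell$.

By Lemma \ref{lem:plateau}, $v^\ell(t)$ is harmonic on $|y|<b/3$, and therefore so is $\varphi^\ell(t)$. Lemma \ref{lem:interior} gives
\[
|w^\ell_{yy}(y,\tau)|\le C\ell^{-\theta}\|\varphi^\ell(t)\|_V\qquad\text{for }|y|\le b/6 .
\]
The right-hand side is bounded in $L^2(0,1)$ by \eqref{eq:split}. Hence $w_y^\ell(0,\cdot)\rightharpoonup w_y(0,\cdot)$ in $L^2(0,1)$. The profile of $v^\ell$ is therefore
\[
\rho'_\ell(t)=\rho_\ell(t)\exp\int_0^{\tau_{\rho_\ell}(t)}w_y^\ell(0,\tau)\dd\tau\longrightarrow(\rho\star R)(t),
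\]
and the convergence is uniform. This proves (b), and with it the uniform bound in (M2). The other condition in (M2) holds for small $\ell$, because $|\log(\rho\star R)(1)|=|\nu\delta+\log R(1)|<\gamma\delta$.

Finally, $g^\ell(\cdot,\tau)$ converges weakly to $g(\cdot,\tau)$, uniformly in $\tau$. So $\int_{-2}^2g^\ell\dd y\ge1$ for all $\tau$ when $\ell$ is small. By the Cauchy--Schwarz inequality,
\[
\|f^\ell(t)\|^2\ge H^2\ell\rho_\ell(t)/4=\mu\rho_\ell(t)/4 .
\]
Since $R\le e^{1/2}<2$, this gives (c).
\end{proof}

\subsection{Iteration}

\begin{lemma}\label{lem:iterate}
Given a marked pair $(f_0,f_1)$ of height $h$ and numbers $\eta>0$ and $j\ge2$, there is a marked pair $(f_0',f_1')$ of height $h'>h$ such that $\min(f_i',h)=f_i$ and $\|f_i'-f_i\|\le\eta$, and such that every minimizer with $0\le f\le h'$ satisfies
\[
\|f(t)\|>j\qquad\text{for all }t\in[1/j,1-1/j].
\]
\end{lemma}

\begin{proof}
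We have $T_{\rho\star R}=T_\rho T_R$ and $\tau_{\rho\star R}=\tau_R\circ\tau_\rho$. So $\star$ is associative, and $\Gamma(\rho)=\rho(1)^\theta T_\rho$ is multiplicative. For $\rho,R\in W^{2,\infty}$, direct differentiation gives
\[
\big((\rho\star R)^\theta\big)''=(\rho^\theta)''\,(R^\theta\circ\tau_\rho)+\rho^\theta\,\dot\tau_\rho^2\,\big((R^\theta)''\circ\tau_\rho\big).
\]
Thus $\star$ preserves concavity of the $\theta$-th power.

Let $R\in\mathcal R$, and let $r_0$ be the affine function that agrees with $R^\theta$ at $0$ and $1$. Then $R^\theta\ge r_0\cdot(1+c_1\tau(1-\tau))$, with $c_1>0$ independent of $R$. The function $r_0(1)r_0^{-2}$ is a probability density on $[0,1]$, and it is bounded below uniformly in $R$. Hence $\Gamma(R)\le\beta$ for a constant $\beta<1$.

Consequently, if $S=R_1\star\dots\star R_n$ with $R_i\in\mathcal R$, then $S^\theta$ is concave and $\max S^{2\theta}\ge1/T_S\ge S(1)^\theta\beta^{-n}$. Therefore
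\begin{equation}\label{eq:growth}
S(\tau)^\theta\ge S(1)^{\theta/2}\beta^{-n/2}\min(\tau,1-\tau).
\end{equation}

Now apply Proposition \ref{prop:step} $n$ times. Use $\mu=\eta^2/(32n^2)$ in the first $n-1$ steps and $\mu=\eta^2/32$ in the last. Each signal changes by at most $\eta$ in total.

The map $\log\rho\mapsto\log(\rho\star R)$ is uniformly continuous in the supremum norm, uniformly in $R\in\mathcal R$. So we can choose the tolerances in Proposition \ref{prop:step}(b), depending on $n$, such that every final profile $\rho'$ satisfies
\[
\|\log\rho'-\log(\rho\star S)\|_{L^\infty}\le1
\]
for some profile $\rho$ of the original pair and some $S$ as above. By (M2) for both pairs, $S(1)\ge e^{-2}$. By (M2) for the original pair, $\rho$ is bounded below, and $\tau_\rho([1/j,1-1/j])$ lies in a compact subset of $(0,1)$ that is independent of $\rho$ and $n$. Thus \eqref{eq:growth} gives $\rho'\ge c\beta^{-n/(2\theta)}$ on $[1/j,1-1/j]$, with $c>0$ independent of $n$. Proposition \ref{prop:step}(c) for the last step gives
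\[
\|f(t)\|^2\ge c\,\eta^2\beta^{-n/(2\theta)}/256 ,
\]
which exceeds $j^2$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:loss}]
Start from the zero pair, and apply Lemma \ref{lem:iterate} for $j=2,3,\dots$ with tolerances $\eta_j$. This produces marked pairs $(f_0^j,f_1^j)$ of heights $h_j$. Put $D_j=d_s(f_0^j,f_1^j)$.

For each $j$ there is $\sigma_j>0$ with the following property: every path in $\A(f_0^j,f_1^j)$ with $0\le f\le h_j$ and $A\le(D_j+\sigma_j)^2$ satisfies
\begin{equation}\label{eq:large}
\|f(t)\|>j\qquad\text{for }t\in[1/j,1-1/j].
\end{equation}
Otherwise, Lemma \ref{lem:compact} and weak lower semicontinuity of the norm would give a minimizer that violates \eqref{eq:large}.

The number $\sigma_j$ is determined before $\eta_{j+1},\eta_{j+2},\dots$ are chosen. We can therefore arrange that $\sum_{k>j}\eta_k\le\sigma_j/2$ for all $j$, and that $\sum_k\eta_k$ is as small as we like. Then $f_i^j\to f_i$ in $L^2$. If $\Pi_j$ denotes the truncation to $[0,h_j]$, we have
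\[
\Pi_jf_i=f_i^j,\qquad D:=d_s(f_0,f_1)\le D_j+\sigma_j .
\]

Suppose that $(f,v,z)$ is a minimizer in $\A(f_0,f_1)$. Its truncation by $\Pi_j$ has action at most $D^2$, so it satisfies \eqref{eq:large}. Since $j$ is arbitrary, $\|f(t)\|=\infty$ for a.e.\ $t$. This contradicts $f\in L^2((0,1)^2)$. So there is no minimizer, and in particular $f_0\ne f_1$.

Suppose that $g\in L^2(0,1)\setminus\{f_0,f_1\}$ satisfies $d_s(f_0,g)+d_s(g,f_1)=D$. Put $t=d_s(f_0,g)/D\in(0,1)$. Join $f_0^j$ to $\Pi_jg$ during $[0,t]$, and $\Pi_jg$ to $f_1^j$ during $[t,1]$, by minimizers with values in $[0,h_j]$. By Lemma \ref{lem:chain}(b), the resulting path has action at most $tD^2+(1-t)D^2=D^2$. Hence \eqref{eq:large} gives $\|g\|\ge\|\Pi_jg\|>j$ for all large $j$, which is impossible.
\end{proof}

\begin{remark}
By Theorem \ref{th:main}(ii), the two signals in Theorem \ref{th:loss} cannot both be bounded. We do not determine for which $p\in(2,\infty)$ all pairs of $L^p$ signals have minimizers when $1<s<3/2$. The proofs of Proposition \ref{prop:critical} and Theorem \ref{th:loss} also use one space dimension, and we make no claim about images in higher dimensions.
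\end{remark}

\begin{thebibliography}{99}

\bibitem{BBHM} M.~Bauer, M.~Bruveris, P.~Harms and P.~W.~Michor, \emph{Geodesic distance for right invariant Sobolev metrics of fractional order on the diffeomorphism group}, Ann. Global Anal. Geom. 44 (2013), 5--21.

\bibitem{BHPV} M.~Bauer, K.~Habermann, S.~C.~Preston and J.~Valletta, \emph{Breakdown of smooth solutions to the subcritical, fractional EPDiff equation}, arXiv:2612.06552.

\bibitem{BKP} M.~Bauer, B.~Kolev and S.~C.~Preston, \emph{Geodesic completeness of the $H^{3/2}$ metric on $\mathrm{Diff}(S^1)$}, Monatsh. Math. 193 (2020), 233--245.

\bibitem{BM} M.~Bauer and C.~Maor, \emph{Can we run to infinity? The diameter of the diffeomorphism group with respect to right-invariant Sobolev metrics}, arXiv:1910.04834.

\bibitem{BER} B.~Berkels, A.~Effland and M.~Rumpf, \emph{Time discrete geodesic paths in the space of images}, arXiv:1503.02001.

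\bibitem{BV} M.~Bruveris and F.-X.~Vialard, \emph{On completeness of groups of diffeomorphisms}, J. Eur. Math. Soc. 19 (2017), 1507--1544.

\bibitem{CCT} N.~Charon, B.~Charlier and A.~Trouv\'e, \emph{Metamorphoses of functional shapes in Sobolev spaces}, arXiv:1608.01832.

\bibitem{DNTV} S.~Di Marino, A.~Natale, R.~Tahraoui and F.-X.~Vialard, \emph{Metric completion of $\mathrm{Diff}([0,1])$ with the $H^1$ right-invariant metric}, arXiv:1906.09139.

\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{HSY} R.~Han, D.~Slep\v cev and Y.~Yang, \emph{HV geometry for signal comparison}, arXiv:2304.11538.

\bibitem{HC} J.~Haubner and C.~Clason, \emph{Well-posedness of an optical flow based optimal control formulation for image registration}, arXiv:2507.10188.

\bibitem{JU} P.~Jarde and M.~Ulbrich, \emph{Existence of minimizers for optical flow based optimal control problems under mild regularity assumptions}, Control Cybernet. 48 (2019), 261--306.

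\bibitem{MY} M.~I.~Miller and L.~Younes, \emph{Group actions, homeomorphisms, and matching: a general framework}, Int. J. Comput. Vis. 41 (2001), 61--84.

\bibitem{PW} S.~C.~Preston and P.~Washabaugh, \emph{Euler--Arnold equations and Teichm\"uller theory}, Differential Geom. Appl. 59 (2018), 1--11.

\bibitem{Stein} E.~M.~Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{TY} A.~Trouv\'e and L.~Younes, \emph{Local geometry of deformable templates}, SIAM J. Math. Anal. 37 (2005), 17--59.

\end{thebibliography}

\end{document}
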